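\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=(\alph*),topsep=0.5ex,itemsep=0.3ex}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gtil}{\widetilde{G}}
\newcommand{\Lbar}{\overline{\Lambda}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\Dhat}{\widehat{D}}
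\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\fc}{_{\mathrm{fc}}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Haar}{\operatorname{Haar}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf A short proof of W$^*$-superrigidity\\[0.5ex] for groups with infinite center}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Donvil and Vaes proved that certain left-right wreath products have central extensions with infinite center that are W$^*$-superrigid, for isomorphisms as well as for virtual isomorphisms. We give a short proof of their theorem. As in the original proof, the starting point is the superrigidity of the twisted group factors of the quotient. The passage to the central extension becomes elementary: an invariant mean argument replaces deformation/rigidity theory, and a comparison of commutator subgroups replaces the analysis of $2$-cohomology and of automorphism groups.
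\end{abstract}

\section{Introduction}

A countable group is \emph{W$^*$-superrigid} if it is determined, among all countable groups, by its von Neumann algebra. The first examples were found in \cite{IPV10}. They were followed by the left-right wreath products of \cite{BV12} and the property~(T) groups of \cite{CIOS21}. All these groups are icc. An infinite center is a serious obstacle, since $L(C \times G)$ is the same for all countably infinite abelian groups $C$; see \cite{CFQT24} for what can still be said about such products. W$^*$-superrigid groups with infinite center were constructed independently by Donvil and Vaes \cite{DV24b} and by Chifan, Fern\'andez Quero, Osin and Tan \cite{CFQOT25}. The result of \cite{DV24b} also covers virtual isomorphisms, and it is the one that we reprove here.

Fix a set $\cP$ of prime numbers with $2 \in \cP$ and put
$$C = \Z[\cP^{-1}] \; , \quad \Gamma = C \ast \Z \; , \quad \Sigma = (\Z/2\Z)^{(\Gamma)} \; , \quad G = \Sigma \rtimes (\Gamma \times \Gamma) \; ,$$
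where $\Gamma \times \Gamma$ acts on the index set $\Gamma$ by $(g,h) \cdot i = gih^{-1}$. Let $(a,b) : \Gamma \to C \times \Z$ be the abelianization map. For every integer $n \geq 1$, define
$$\gamma_n(g,h) = a(g)a(h) + n \, b(g)b(h) \quad\text{and}\quad \Om_n\bigl(x(g,h) \, , \, x'(g',h')\bigr) = \gamma_n(h,g') \; ,$$
where $x,x' \in \Sigma$ and $g,h,g',h' \in \Gamma$. Then $\Om_n$ is a $C$-valued $2$-cocycle on $G$. We denote by $0 \to C \to \Gtil_n \to G \to e$ the associated central extension. These are the groups used in \cite{DV24b}. The terminology in the theorem is recalled in Section \ref{sec.bimodules}.

\begin{letterthm}[{\cite[Theorem A]{DV24b}}]\label{thm.A}
Let $n \geq 1$ and $\Gtil = \Gtil_n$. The following holds for every countable group $\Lambda$.
\begin{enumerate}
\item For a nonzero projection $p \in L(\Gtil)$, we have $pL(\Gtil)p \cong L(\Lambda)$ iff $p = 1$ and $\Lambda \cong \Gtil$.
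\item A nonzero bifinite $L(\Gtil)$-$L(\Lambda)$-bimodule exists iff $\Lambda$ is virtually isomorphic to $\Gtil$.
\item A faithful bifinite $L(\Gtil)$-$L(\Lambda)$-bimodule exists iff $\Lambda$ is commensurable to $\Gtil$.
\end{enumerate}
Moreover, the groups $\Gtil_n$ with $n$ square free are pairwise not virtually isomorphic.
\end{letterthm}

We keep the general plan of \cite{DV24b}: write $L(\Gtil)$ as a direct integral over $\Chat$ of twisted group factors of $G$, apply in each fiber the superrigidity theorem for these factors from the earlier paper \cite{DV24a}, and compare Haar measures. That theorem, stated below as Theorem \ref{thm.twisted}, is our only input beyond standard facts. It is deep, and we use it as a black box, exactly as \cite{DV24b} does. No result of \cite{DV24b} is used. There are three simplifications.

The first concerns the \emph{virtual center} $\Lambda\fc$, the subgroup of elements with a finite conjugacy class. In \cite{DV24b}, it is located by intertwining-by-bimodules, combining weak compactness \cite{OP07}, a malleable deformation \cite{Ioa06} and the dichotomy theorem of \cite{PV12}. In Section \ref{sec.virtual-center}, we prove directly that $\Lambda\fc$ spans a finite dimensional algebra in almost every fiber. Otherwise, averaging over finite conjugacy classes would give an invariant mean on a set that has none. This adapts the argument of Boutonnet, Ioana and Peterson \cite{BIP18}, rooted in \cite{OP07}, that properly proximal groups have no weakly compact Cartan subalgebras; see also \cite{DKEP22}. The map from $G$ to probability measures that it requires is a variant of Ozawa's construction in \cite[Section 15.3]{BO08}, which was applied to proper proximality of wreath products in \cite{DKE21}.

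Secondly, we only disintegrate over $\Chat$. So we never have to match the centers of two von Neumann algebras along a bimodule.

Thirdly, we do not compute $H^2(G,C)$ and we do not describe the automorphisms or commensurations of $G$. Almost every $\mu \in \Chat$ is faithful, so that $\Gtil$ sits inside the extension of $G$ by $\T$ given by the single cocycle $\mu \circ \Om_n$. Superrigidity of that one fiber maps $\Lambda$ into the same extension, and the two groups then have the same commutator subgroup, up to finite index. This identifies a copy of $C$ in the center of $\Lambda$, and one inequality between Haar measures shows that there is no room for more. We carry this out in Section \ref{sec.links}. Commutator subgroups also play a role in \cite[Theorem B]{CFQOT25}.

Sections \ref{sec.iso} and \ref{sec.virtual} deduce the two rigidity statements, and Section \ref{sec.proof} completes the proof of Theorem \ref{thm.A}. We do not revisit the results of \cite{DV24b} on general central extensions, nor its counterexamples.

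Except for $\T$, its extensions, unitary groups and Pontryagin duals, all groups are countable. Haar measures have total mass $1$. Until Section \ref{sec.proof}, we fix $n$ and write $\Gtil$, $\Om$ instead of $\Gtil_n$, $\Om_n$.

\section{Preliminaries}

\subsection{Bifinite bimodules and virtual isomorphism}\label{sec.bimodules}

A Hilbert bimodule over finite von Neumann algebras is \emph{bifinite} if it is finitely generated on both sides, and \emph{faithful} if both actions are faithful. Two groups are \emph{commensurable} if they have isomorphic finite index subgroups. They are \emph{virtually isomorphic} if they have finite index subgroups that become isomorphic after dividing by finite normal subgroups.

A $2$-cocycle $\nu \in Z^2(\Lambda,\T)$ is of \emph{finite type} if it is the cocycle of a finite dimensional projective unitary representation. We denote by $L_\nu(\Lambda)$ the twisted group von Neumann algebra. The following holds for the left-right wreath products of a large class of groups, containing all free products of two infinite amenable groups. We state it for our group $G$, in the form recorded in \cite[Sections 4 and 5]{DV24b}.

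\begin{theorem}[{\cite[Theorems 6.15 and A]{DV24a}}]\label{thm.twisted}
Let $\Lambda$ be a countable group, $\nu \in Z^2(G,\T)$ and $\nu' \in Z^2(\Lambda,\T)$.
\begin{enumerate}
\item If $q \in L_\nu(G)$ is a nonzero projection and $qL_\nu(G)q \cong L_{\nu'}(\Lambda)$, then $q = 1$ and there is an isomorphism $\delta : \Lambda \to G$ such that $\nu'$ is cohomologous to $\nu \circ \delta$.
\item If there is a nonzero bifinite $L_{\nu'}(\Lambda)$-$L_\nu(G)$-bimodule, there are a finite index subgroup $\Lambda_0 < \Lambda$ and a homomorphism $\delta : \Lambda_0 \to G$, with finite kernel and image of finite index, such that $\nu'|_{\Lambda_0} \, \overline{\nu \circ \delta}$ is of finite type.
\end{enumerate}
\end{theorem}

\subsection{\boldmath Finite index subgroups of $G$}

For every $N \geq 1$, we have $C = \Z + NC$. So $C/NC$ is finite, and every finite index subgroup of $C$ is an ideal, hence isomorphic to $C$. By the Kurosh theorem \cite{Ser80}, a finite index subgroup of $\Gamma$ is thus a free product of finitely many copies of $C$ and $\Z$. Also, $\Gamma$ is torsion free, nonamenable and icc, and its nontrivial elements have abelian centralizers. The group $G$ is icc, so that $\Gtil\fc = C$.

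We realize $\Gtil$ on the set $C \times G$. Then $\Sigma$, $\Gamma \times e$ and $e \times \Gamma$ are subgroups of $\Gtil$, and in $\Gtil$ we have
\begin{equation}\label{eq.commutator}
[(e,h),(g,e)] = \gamma_n(h,g) \quad\text{for all $g,h \in \Gamma$.}
\end{equation}
We call a finite index subgroup of $G$ \emph{standard} if it has the form $\Sigma_1 \rtimes (\Gamma_1 \times \Gamma_1)$ with $\Sigma_1 < \Sigma$ and $\Gamma_1 < \Gamma$. Every finite index subgroup $G_0$ contains a standard one: take $\Sigma_1 = \Sigma \cap G_0$ and any finite index $\Gamma_1$ with $\Gamma_1 \times \Gamma_1 \subset G_0$.

\begin{lemma}\label{lem.group}
Let $G_1 < G$ be a standard subgroup with preimage $\Gtil_1 < \Gtil$.
\begin{enumerate}
\item The group $G$ has only finitely many subgroups of any given finite index.
\item $G_{1,\ab} \cong (\Z/2\Z)^j \oplus C^k \oplus \Z^l$ for some integers $j,k,l \geq 0$.
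\item If $B$ is a group of the form appearing in (b), every extension of abelian groups $0 \to C \to E \to B \to 0$ splits.
\item The subgroup $C \cap [\Gtil_1,\Gtil_1]$ has finite index in $C$. It equals $C$ if $G_1 = G$.
\item A finite type $2$-cocycle on a finite index subgroup of $G$ is a coboundary on some standard subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $C = \Z + NC$, a homomorphism from $C$ to a finite group is determined by its value at $1$. So a homomorphism from $G$ to a finite symmetric group is determined by its values at five fixed elements.

(b) The group $G_{1,\ab}$ is the direct sum of two copies of $\Gamma_{1,\ab}$ and a quotient of $\Sigma_1$. This quotient is a vector space over $\Z/2\Z$. It is finite because, by (a), $G_1$ has finitely many subgroups of index $2$.

(c) We may treat each summand separately. The case $B = \Z$ is trivial. If $B = \Z/2\Z$, lift the generator to $y \in E$ and write $2y = 2c$ with $c \in C$. Then $y - c$ is a lift of order $2$. If $B = C$, multiplication by every prime in $\cP$ is bijective on $E$. So $E \to B$ is a map of $C$-modules onto a free module, and splits.

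(d) The group $\Gamma_1$ contains $NC$ for some $N \geq 1$, with $N = 1$ if $G_1 = G$. By \eqref{eq.commutator}, $N^2 C \subset [\Gtil_1,\Gtil_1]$.

(e) Let $\sigma : G_0 \to \cU(d)$ be a projective representation of a finite index subgroup. The maps $\Ad \sigma(x)$, $x \in \Sigma \cap G_0$, are commuting involutions of $M_d(\C)$, so there are finitely many. Thus $\Sigma_0 = \Sigma \cap \Ker (\Ad \sigma)$ has finite index in $\Sigma$, and it is normal in $G_0$. Take $\Gamma_0$ of finite index with $\Gamma_0 \times \Gamma_0 \subset G_0$. A projective representation of $C$ or $\Z$ consists of commuting matrices, because these groups are locally cyclic. Dividing by the eigenvalue at a common eigenvector turns it into a representation. By freeness, we find representations $\sigma_1,\sigma_2$ of $\Gamma_0$ that agree up to scalars with $\sigma(\,\cdot\,,e)$ and $\sigma(e,\,\cdot\,)$.

The commutator $[\sigma_1(g),\sigma_2(h)]$ is a scalar bicharacter. Taking determinants, its $d$-th power is trivial. So it is trivial on the kernel $\Gamma_0'$ of $\Gamma_0 \to \Gamma_{0,\ab}/d\,\Gamma_{0,\ab}$, which has finite index. Then $x(g,h) \mapsto \sigma_1(g)\sigma_2(h)$ is a representation of $\Sigma_0 \rtimes (\Gamma_0' \times \Gamma_0')$ that agrees with $\sigma$ up to scalars.
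\end{proof}

\subsection{Direct integral decompositions}\label{sec.integral}

We refer to \cite[Section IV.8]{Tak79} for direct integrals. The Fourier transform on $C$ gives
$$L(\Gtil) = \int_{\Chat}^\oplus M_\mu \, d\mu \quad\text{with}\quad M_\mu = L_{\mu \circ \Om}(G) \; .$$
Every $M_\mu$ is a II$_1$ factor, with canonical unitaries $(u_g)_{g \in G}$. We write $\cE_\mu = \{ \lambda u_g \mid \lambda \in \T, g \in G\}$. This is a central extension of $G$ by $\T$.

For a countable abelian group $D$, almost every $\om \in \Dhat$ has a torsion kernel. Indeed, if $d \in D$ has infinite order, the characters with $\om(d) = 1$ form a closed subgroup of infinite index. In particular, almost every $\mu \in \Chat$ is faithful. For such $\mu$, the map $(c,g) \mapsto \mu(c)u_g$ identifies $\Gtil$ with a normal subgroup of $\cE_\mu$ and
\begin{equation}\label{eq.inside-E}
\cE_\mu = \T \, \Gtil \; , \quad \T \cap \Gtil = \mu(C) \; , \quad \cE_\mu / \Gtil = \T / \mu(C) \; .
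\end{equation}

\section{The virtual center in the fibers}\label{sec.virtual-center}

\begin{proposition}\label{prop.finite-dim}
Let $\nu \in Z^2(G,\T)$, $\cM = M_k(\C) \ot L_\nu(G)$ and let $p \in \cM$ be a nonzero projection. Let $\pi : \Lambda \to \cU(p\cM p)$ be a group homomorphism and $Q = \pi(\Lambda)''$. If $pL^2(\cM)$ is finitely generated as a left $Q$-module, then the linear span of $\pi(\Lambda\fc)$ is finite dimensional.
\end{proposition}

The proof uses only one property of $G$, which we establish first.

\begin{lemma}\label{lem.array}
There are an action of $\Gamma \times \Gamma$ on a countable set $Y$ without invariant mean and a map $\zeta : G \to \Prob(Y)$ such that
$$\lim_{z \to \infty} \|\zeta(szt) - s \cdot \zeta(z)\|_1 = 0 \quad\text{for all $s \in \Gamma \times \Gamma$ and $t \in G$.}$$
\end{lemma}

\begin{proof}
Choose on both free factors of $\Gamma$ a proper, integer valued length function $\ell$. Put $Y_0 = \Gamma/C \sqcup \Gamma/\Z$. For a reduced word $g = s_1 \cdots s_m$, with $s_i$ in the free factor $A_i \in \{C,\Z\}$, define
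$$\eta(g) = \sum_{i=1}^m \ell(s_i) \, \delta_{s_1 \cdots s_{i-1} A_i} \in \ell^1(Y_0) \quad\text{and}\quad |g| = \|\eta(g)\|_1 = \sum_{i=1}^m \ell(s_i) \; .$$
Multiplication by a letter $s$ adds, removes or modifies one letter of a reduced word $h$. Therefore, $\|\eta(sh) - s \cdot \eta(h)\|_1 \leq \ell(s)$ and $\|\eta(hs) - \eta(h)\|_1 \leq \ell(s)$. It follows that
$$\|\eta(ghg') - g \cdot \eta(h)\|_1 \leq |g| + |g'| \quad\text{for all $g,h,g' \in \Gamma$,}$$
and that $|\cdot|$ is a proper length function on $\Gamma$.

Put $Y = Y_0 \sqcup Y_0 \sqcup \Gamma$. Let $(g,h)$ act by $g$ on the first part, by $h$ on the second and by $i \mapsto gih^{-1}$ on the third. On each part, one of the two copies of the nonamenable group $\Gamma$ acts with abelian stabilizers. So there is no invariant mean.

View $x \in \Sigma$ as a finite subset of $\Gamma$. For $z = x(g,h) \in G$, define
$$\xi(z) = \eta(g) \oplus \eta(h) \oplus \sum_{i \in x} \sqrt{|i|} \, \delta_i \in \ell^1(Y) \quad\text{and}\quad N(z) = \|\xi(z)\|_1 \; .$$
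Then $N(z) \to \infty$ as $z \to \infty$. For every $r > 0$, we have $\# x \leq \#\{i \in \Gamma \mid |i| \leq r^2\} + N(z)/r$, so that $\# x = o(N(z))$. Let $s = (g',h') \in \Gamma \times \Gamma$ and $x_0 = \{e\} \in \Sigma$. Right multiplication by $x_0$ changes $x$ only at the point $gh^{-1}$. So,
\begin{align*}
\|\xi(sz) - s \cdot \xi(z)\|_1 &\leq (|g'| + |h'|)(1 + \# x) \; ,\\
\|\xi(zs) - \xi(z)\|_1 &\leq |g'| + |h'| \; ,\\
\|\xi(zx_0) - \xi(z)\|_1 &= \sqrt{|gh^{-1}|} \leq \sqrt{N(z)} \; .
\end{align*}
All three bounds are $o(N(z))$, and $G$ is generated by $\Gamma \times \Gamma$ and $x_0$. We can thus take $\zeta(z) = \xi(z)/N(z)$, with an arbitrary choice at the finitely many $z$ where $N(z) = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.finite-dim}]
Let $\tau$ be the tracial state of the II$_1$ factor $\cM$. The right $Q$-module $L^2(\cM)p$ is generated by finitely many, say $r$, vectors. We measure dimensions of right $Q$-modules with $\tau|_Q$. Let $f$ be a nonzero central projection in $Q$. Since $\cM$ is a factor,
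$$\tau(f) = \dim L^2(Qf) \leq \dim fL^2(\cM)f = \tau(f) \dim L^2(\cM)f \leq r \, \tau(f)^2 \; .$$
So $\tau(f) \geq 1/r$ and the center of $Q$ is finite dimensional. Treating each minimal central projection separately, we may assume that $Q \subset p\cM p$ is a subfactor of finite index.

Assume that the conclusion fails. The finite conjugation invariant subsets of $\Lambda\fc$ then provide finite dimensional subspaces $V \subset Q$ of arbitrarily large dimension that are invariant under $\Ad \pi(\Lambda)$.

{\bf Step 1: a state.} Denote by $R(x)$ the right multiplication by $x \in \cM$ on $L^2(\cM)$, and by $P_V$ the orthogonal projection onto $V$. Let $\phi$ be a weak$^*$ limit point, as $\dim V \to \infty$, of the states
$$\phi_V(T) = \Tr(P_V T)/\dim V \quad\text{on $B(L^2(\cM))$.}$$
Then $\phi$ vanishes on the compact operators. For an orthonormal basis $(y_i)$ of $V$, the elements $\sum_i y_i y_i^*$ and $\sum_i y_i^* y_i$ of $Q$ do not depend on the basis. So they commute with $\pi(\Lambda)$ and are multiples of $p$. It follows that
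\begin{equation}\label{eq.tracial}
\phi(x) = \phi(R(x)) = \tau(xp)/\tau(p) \quad\text{for all $x \in \cM$.}
\end{equation}
For $v \in \pi(\Lambda)$, the operator $W_v = vR(v^*)$ and its adjoint preserve $V$, so that they commute with $P_V$. Thus $\phi(W_v T) = \phi(TW_v)$ for all $T \in B(L^2(\cM))$.

{\bf Step 2: centrality.} Let $\cM_0 \subset \cM$ be the linear span of the elements $m \ot u_g$ with $m \in M_k(\C)$, $g \in G$. Let $\cS$ be the C$^*$-algebra of all $T \in B(L^2(\cM))$ such that $TR(y) - R(y)T$ is compact for all $y \in \cM_0$. Note that $\cM \subset \cS$. We have
\begin{equation}\label{eq.move}
\phi(R(x) T R(y)) = \phi(R(yx) T) \quad\text{for all $T \in \cS$ and $x,y \in \cM$.}
\end{equation}
Indeed, this is clear for $y \in \cM_0$, and both sides are $\|\cdot\|_2$-continuous in $y$ by \eqref{eq.tracial} and the Cauchy--Schwarz inequality. Since $\phi(R(p)) = 1$, we get for all $T \in \cS$ and $v \in \pi(\Lambda)$ that
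$$\phi(vT) = \phi(W_v R(v) T) = \phi(R(v) T W_v) = \phi(R(v) \, Tv \, R(v^*)) = \phi(Tv) \; ,$$
where the last equality is \eqref{eq.move}. Again by $\|\cdot\|_2$-continuity, $\phi(xT) = \phi(Tx)$ for all $x \in Q$ and $T \in \cS$.

Take a finite Pimsner--Popa basis $(b_j)$ for $Q \subset p\cM p$, see \cite[Proposition 1.3]{PP86}, and finitely many partial isometries $w_l \in \cM p$ with $\sum_l w_l w_l^* = 1$. The products $w_l b_j$ form a finite family $(m_i)$ in $\cM p$ with $y = \sum_i m_i E_Q(m_i^* y)$ for all $y \in \cM p$. Define $\psi(T) = \sum_i \phi(m_i^* T m_i)$. This is a nonzero positive functional that vanishes on the compact operators. For $x \in \cM$, put $x_{ji} = E_Q(m_j^* x m_i)$. Then $xm_i = \sum_j m_j x_{ji}$ and $m_j^* x = \sum_i x_{ji} m_i^*$. So for all $T \in \cS$,
$$\psi(Tx) = \sum_{i,j} \phi(m_i^* T m_j x_{ji}) = \sum_{i,j} \phi(x_{ji} m_i^* T m_j) = \psi(xT) \; .$$

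{\bf Step 3: an invariant mean.} Write $L^2(\cM) = L^2(M_k(\C)) \ot \ell^2(G)$ and take $Y$, $\zeta$ as in Lemma \ref{lem.array}. For $f \in \ell^\infty(Y)$, let $\Phi(f)$ be the multiplication operator by the function $z \mapsto \sum_{y} f(y) \zeta(z)(y)$ on $G$. By the lemma, $\Phi(f) \in \cS$, and $u_s^* \Phi(f) u_s - \Phi(f(s \, \cdot \,))$ is compact for every $s \in \Gamma \times \Gamma$. So $\psi(1)^{-1} \psi \circ \Phi$ is an invariant mean on $Y$. This is a contradiction.
\end{proof}

We apply the proposition in the following setting. Denote by $(v_s)_{s \in \Lambda}$ the canonical unitaries of $L(\Lambda)$. Let $\vphi : L(\Lambda) \to p(M_k(\C) \ot L(\Gtil))p$ be a unital normal $*$-homomorphism, with $p \neq 0$, and put $H = p(\C^k \ot \ell^2(\Gtil))$. Assume that
\begin{equation}\label{eq.cases}
\text{the $L(\Lambda)$-$L(\Gtil)$-bimodule $H$ is bifinite, \quad or \quad $k = 1$ and $\vphi$ is bijective.}
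\end{equation}
Disintegrating over $\Chat$, we get projections $p_\mu \in M_k(\C) \ot M_\mu$, Hilbert spaces $H_\mu$ and group homomorphisms $\pi_\mu$ with $\vphi(v_s) = \int^\oplus \pi_\mu(s) \, d\mu$. We write
$$U = \{\mu \in \Chat \mid p_\mu \neq 0\} \; , \quad Q_\mu = \pi_\mu(\Lambda)'' \; , \quad A_\mu = \operatorname{span} \pi_\mu(\Lambda\fc) \; .$$
A countable total subset of a direct integral of Hilbert spaces is total in almost every fiber. So in the second case of \eqref{eq.cases}, $Q_\mu = p_\mu M_\mu p_\mu$ for a.e.\ $\mu \in U$. In both cases, $H_\mu$ is a bifinite $Q_\mu$-$M_\mu$-bimodule for a.e.\ $\mu \in U$.

The argument for part (b) of the next lemma is classical Clifford theory, as in \cite[Proposition 6.1]{DV24a} and \cite[Proposition 3.1]{DV24b}.

\begin{lemma}\label{lem.fibers}
For almost every $\mu \in U$, the following holds.
\begin{enumerate}
\item The algebra $A_\mu$ is finite dimensional.
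\item For every minimal projection $q \in A_\mu$, the algebra $qQ_\mu q$ is a twisted group von Neumann algebra.
\item Assume that $D = \Lambda\fc$ is central and let $\Om' \in Z^2(\Lambda/D,D)$ be a cocycle of this central extension. Then $\pi_\mu|_D$ has a finite set $S(\mu) \subset \Dhat$ of eigencharacters. If $q$ is the eigenprojection of $\om \in S(\mu)$, then $q$ is central in $Q_\mu$ and $qQ_\mu \cong L_{\om \circ \Om'}(\Lambda/D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Proposition \ref{prop.finite-dim}. The function $\mu \mapsto \tau(\pi_\mu(s))$ is the center valued trace of $\vphi(v_s)$. It only depends on the conjugacy class of $s$. Since $v_s \to 0$ weakly as $s \to \infty$, it vanishes if $s \notin \Lambda\fc$. So for a.e.\ $\mu$, the spaces $A_\mu \pi_\mu(s)$, indexed by $\Lambda/\Lambda\fc$, are mutually orthogonal.

Let $\Lambda_q < \Lambda$ be the stabilizer of the central support of $q$ in $A_\mu$. The space $qA_\mu \pi_\mu(s) q$ is zero if $s \notin \Lambda_q$, and is spanned by one unitary of $qQ_\mu q$ if $s \in \Lambda_q$. These unitaries form a projective representation of $\Lambda_q/\Lambda\fc$, are mutually orthogonal and generate $qQ_\mu q$. This proves (b). In (c), we have $\Lambda_q = \Lambda$, and we can take the unitaries $q\pi_\mu(s)$, with $s$ running through the transversal that defines $\Om'$.
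\end{proof}

In the situation of (c), view $L(D) = L^\infty(\Dhat)$. For a Borel set $E \subset \Dhat$, the fiber of $\vphi(1_E)$ at a.e.\ $\mu$ is the sum of the eigenprojections of the characters in $S(\mu) \cap E$. Therefore,
\begin{equation}\label{eq.null}
\vphi(1_E) = 0 \quad\text{iff}\quad S(\mu) \cap E = \emptyset \;\text{ for a.e.\ $\mu \in U$.}
\end{equation}
This holds in particular when $E$ is a null set.

\section{Comparing central extensions along one character}\label{sec.links}

In this section, $D$ is a central subgroup of a countable group $\Lambda$, with cocycle $\Om' \in Z^2(\Lambda/D,D)$.

\begin{definition}
Let $\mu \in \Chat$ and $\om \in \Dhat$. A \emph{link} for $(\mu,\om)$ is a homomorphism $\theta : \Lambda_1 \to \cE_\mu$, defined on a finite index subgroup $\Lambda_1 < \Lambda$ containing $D$, such that $\theta|_D = \om$ and $\theta$ induces an isomorphism of $\Lambda_1/D$ onto a standard subgroup $G_1 < G$.
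\end{definition}

An isomorphism $\delta : \Lambda_1/D \to G_1$ lifts to a link whenever $\om \circ \Om'$ and $\mu \circ \Om \circ \delta$ are cohomologous on $\Lambda_1/D$. This is how Theorem \ref{thm.twisted} will produce links.

\begin{proposition}\label{prop.link}
Assume that $\mu$ is faithful and that $\Ker \om$ is a torsion group. Let $\theta : \Lambda_1 \to \cE_\mu$ be a link for $(\mu,\om)$ and put $D_1 = D \cap [\Lambda_1,\Lambda_1]$.
\begin{enumerate}
\item We have $\om|_{D_1} = \mu \circ \rho$ for a homomorphism $\rho : D_1 \to C$ whose image has finite index, and which is onto if $G_1 = G$. There are only countably many homomorphisms $D_1 \to C$.
\item If $[D:D_1] < \infty$, there are a finite index subgroup $\Lambda_2 < \Lambda_1$ with $\Lambda_2 \cap D = D_1$ and a homomorphism $\theta' : \Lambda_2 \to \Gtil$ with kernel $\Ker \rho$ and image of finite index. If $D_1 = D$ and $G_1 = G$, we can take $\Lambda_2 = \Lambda_1$ and $\theta'$ onto.
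\end{enumerate}
\end{proposition}

\begin{proof}
(a) View $\Gtil \subset \cE_\mu$ as in \eqref{eq.inside-E}. Since $\T \, \theta(\Lambda_1) = \T \, \Gtil_1$, we have $\theta([\Lambda_1,\Lambda_1]) = [\Gtil_1,\Gtil_1]$. Since $\theta^{-1}(\T) = D$, intersecting with $\T$ gives
$$\om(D_1) = \mu\bigl(C \cap [\Gtil_1,\Gtil_1]\bigr) \; .$$
Put $\rho = \mu^{-1} \circ \om|_{D_1}$ and apply Lemma \ref{lem.group}(d). As $\Ker \rho$ is a torsion group and $C \subset \Q$, every homomorphism $D_1 \to C$ is a rational multiple of $\rho$.

(b) Write $B = \Lambda_{1,\ab}$ additively. We have the exact sequence $0 \to D/D_1 \to B \to G_{1,\ab} \to 0$. If $D = D_1$, put $B_2 = B$. Otherwise, note that by Lemma \ref{lem.group}(b), the torsion subgroup of $B$ has finite order $N$, and put $B_2 = NB$. This is a finite index subgroup, isomorphic to the quotient of $B$ by its torsion subgroup, and thus to $C^k \oplus \Z^l$. In both cases, $B_2$ meets $D/D_1$ trivially and Lemma \ref{lem.group}(c) applies to $B_2$. Let $\Lambda_2 < \Lambda_1$ be the preimage of $B_2$, so that $\Lambda_2 \cap D = D_1$.

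The composition $\Lambda_1 \to \cE_\mu \to \cE_\mu/\Gtil = \T/\mu(C)$ factors through $B$. By Lemma \ref{lem.group}(c), its restriction to $B_2$ lifts to a character $\chi : B_2 \to \T$. View $\chi$ as a character of $\Lambda_2$, which is trivial on $D_1$. Then $\theta' = \overline{\chi} \, \theta$ maps $\Lambda_2$ into $\Gtil$. It equals $\rho$ on $D_1$, and it induces the same embedding $\Lambda_2/D_1 \to G$ as $\theta$. All statements follow.
\end{proof}

One fiber cannot distinguish $\Gtil$ from $\Gtil \times \Z$. The sizes of $D/D_1$ and $\Ker \rho$ are instead controlled by the following inequality, in which $1/\infty = 0$.

\begin{lemma}\label{lem.Haar}
Let $D_1 < D$ be a subgroup and $\rho : D_1 \to C$ a homomorphism whose image has finite index $j$. Let $X \subset \Chat$ be a Borel set and $\Delta : X \to \Dhat$ a Borel map with $\Delta(\mu)|_{D_1} = \mu \circ \rho$ for all $\mu \in X$. Then $\Delta(X)$ is a Borel set and
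$$\Haar(\Delta(X)) \leq \frac{j}{|\Ker \rho| \, [D:D_1]} \, \Haar(X) \; .$$
\end{lemma}

\begin{proof}
The homomorphism $\mu \mapsto \mu \circ \rho$ is $j$-to-one from $\Chat$ onto a closed subgroup of $\widehat{D_1}$ of measure $1/|\Ker \rho|$. So $\Delta$ is finite-to-one and has a Borel image. Also, the function $F(\chi) = \#\{\mu \in X \mid \mu \circ \rho = \chi\}$ on $\widehat{D_1}$ is bounded by $j$ and has integral $j \Haar(X)/|\Ker \rho|$. The characters of $D$ that extend a given $\chi$ form a coset of $\widehat{D/D_1}$. This coset contains at most $F(\chi)$ points of $\Delta(X)$, each of mass $1/[D:D_1]$ in the coset. Now integrate over $\chi$.
\end{proof}

\section{\boldmath Isomorphism W$^*$-superrigidity}\label{sec.iso}

\begin{theorem}\label{thm.iso}
If $p \in L(\Gtil)$ is a nonzero projection and $\vphi : L(\Lambda) \to pL(\Gtil)p$ is an isomorphism, then $p = 1$ and $\Lambda \cong \Gtil$.
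\end{theorem}

\begin{proof}
We use the notation of Section \ref{sec.virtual-center}. For a.e.\ $\mu \in U$ and a minimal projection $q \in A_\mu$, Lemma \ref{lem.fibers}(b) says that $qM_\mu q = qQ_\mu q$ is a twisted group von Neumann algebra. By Theorem \ref{thm.twisted}(a), $q = 1$. So $p_\mu = 1$ and $A_\mu = \C 1$. This means that $p = 1_U$, that $D = \Lambda\fc$ is central in $\Lambda$, and that $S(\mu) = \{\Delta(\mu)\}$ for a Borel map $\Delta : U \to \Dhat$. By \eqref{eq.null} and the injectivity of $\vphi$, a Borel set $E \subset \Dhat$ is null iff $\Delta^{-1}(E)$ is null.

Discard a null set from $U$. Then every $\mu \in U$ is faithful, $\Ker \Delta(\mu)$ is a torsion group, and $M_\mu \cong L_{\Delta(\mu) \circ \Om'}(\Lambda/D)$. By Theorem \ref{thm.twisted}(a), the pair $(\mu,\Delta(\mu))$ has a link with $\Lambda_1 = \Lambda$ and $G_1 = G$. Put $D_1 = D \cap [\Lambda,\Lambda]$. By Proposition \ref{prop.link}(a), $U$ is the disjoint union of the countably many Borel sets
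$$U_\rho = \{\mu \in U \mid \Delta(\mu)|_{D_1} = \mu \circ \rho\} \; ,$$
where $\rho$ runs through the surjective homomorphisms $D_1 \to C$. Since $\Delta(U)$ is conull, Lemma \ref{lem.Haar} gives
$$1 \leq \sum_\rho \Haar(\Delta(U_\rho)) \leq \sum_\rho \frac{\Haar(U_\rho)}{|\Ker \rho| \, [D:D_1]} \leq \Haar(U) \leq 1 \; .$$
So equality holds throughout. Thus $p = 1$ and $D = D_1$, and $\rho$ is injective whenever $U_\rho$ is not null. Applying Proposition \ref{prop.link}(b) to one $\mu$ in such a set $U_\rho$, we get $\Lambda \cong \Gtil$.
\end{proof}

\section{\boldmath Virtual isomorphism W$^*$-superrigidity}\label{sec.virtual}

The following statement treats nonzero and faithful bimodules at once. Step 1 of its proof follows an idea from \cite[Proposition 3.1]{DV24b}.

\begin{theorem}\label{thm.virtual}
Let $H$ be a nonzero bifinite $L(\Lambda)$-$L(\Gtil)$-bimodule and let $K \lhd \Lambda$ be the subgroup of elements acting trivially on $H$. Then $K$ is finite and $\Lambda/K$ is commensurable to $\Gtil$.
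\end{theorem}

\begin{proof}
Since $v_s \to 0$ weakly as $s \to \infty$, every subgroup of $\Lambda$ that fixes a nonzero vector of $H$ is finite. So $K$ is finite, and the left action factors through the direct summand $L(\Lambda/K)$ of $L(\Lambda)$. We may thus assume that $K = \{e\}$. As $H$ is finitely generated on the right, it has the form $p(\C^k \ot \ell^2(\Gtil))$, and we use the notation of Section \ref{sec.virtual-center}.

{\bf Step 1: we may assume that $\Lambda\fc$ is central.} Take finite sets $F_i$ increasing to $\Lambda\fc$. The centralizer $L_i$ of $F_i$ has finite index in $\Lambda$, and the subgroups $K_i = [L_i,\Lambda\fc]$ decrease. By Lemma \ref{lem.fibers}(a), for a.e.\ $\mu$, the set $\pi_\mu(F_i)$ spans $A_\mu$ for large $i$, and then $\pi_\mu$ is trivial on $K_i$. So the spaces of $K_i$-fixed vectors have dense union in $H$. Hence the groups $K_i$ are eventually finite, and thus eventually constant. Their final value acts trivially on $H$ and so equals $\{e\}$. Replace $\Lambda$ by $L_i$ for large $i$. The bimodule remains bifinite, and the new virtual center $L_i \cap \Lambda\fc$ is central.

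Write $D = \Lambda\fc$ and $\Lbar = \Lambda/D$. By \emph{almost every pair} $(\mu,\om)$, we mean almost every $\mu \in U$ and every $\om \in S(\mu)$. By \eqref{eq.null}, for almost every pair, $\mu$ is faithful and $\Ker \om$ is a torsion group.

{\bf Step 2: almost every pair has a link.} By Lemma \ref{lem.fibers}(c), the $\om$-eigenspace of $H_\mu$ is a nonzero bifinite $L_{\om \circ \Om'}(\Lbar)$-$M_\mu$-bimodule. Let $\delta : \Lbar_0 \to G$ be given by Theorem \ref{thm.twisted}(b). We claim that $\delta$ is injective. Let $t \in \Lambda$ be a lift of an element of $\Ker \delta$, so that $t^N \in D$ for some $N \geq 1$. Choose a finite index subgroup $L < \Lbar_0$ that centralizes the finite normal subgroup $\Ker \delta$ and for which $\delta(L)$ is standard. Then $s \mapsto [s,t]$ induces a homomorphism $L \to D$, and $[s,t]^N = [s,t^N] = e$. By Lemma \ref{lem.group}(b), the group $L_{\ab}/NL_{\ab}$ is finite, so that this homomorphism has finite image. Thus $t \in \Lambda\fc = D$, proving the claim.

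We can now view the finite type cocycle of Theorem \ref{thm.twisted}(b) as a cocycle on $\delta(\Lbar_0)$. By Lemma \ref{lem.group}(e), it is a coboundary on a standard subgroup. This gives a link.

{\bf Step 3: $\Ker \rho$ and $D/D_1$ are finite.} By Step 2, $\Lbar$ is commensurable to $G$. So by Lemma \ref{lem.group}(a), it has only countably many finite index subgroups. Hence Proposition \ref{prop.link}(a) produces only countably many couples $(D_1,\rho)$, as the pair and its link vary. Fix one for which $|\Ker \rho| \, [D:D_1] = \infty$.

The sets $S(\mu)$ are the supports of a Borel family of finitely supported measures. We can thus enumerate them by countably many partially defined Borel maps $\mu \mapsto \Delta_i(\mu)$. Put $X_i = \{\mu \mid \Delta_i(\mu)|_{D_1} = \mu \circ \rho\}$. By Lemma \ref{lem.Haar}, $\Delta_i(X_i)$ is null. By \eqref{eq.null}, also $X_i$ is null. So for almost every pair, every link has $\Ker \rho$ and $D/D_1$ finite.

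{\bf End of the proof.} For almost every pair, Proposition \ref{prop.link}(b) now gives a finite index subgroup $\Lambda_2 < \Lambda$ with $\om(\Lambda_2 \cap D) \subset \mu(C)$ and a homomorphism $\theta' : \Lambda_2 \to \Gtil$ with finite kernel contained in $D$ and image of finite index. Fix one such $\theta'$. Every nontrivial $t \in \Ker \theta'$ acts nontrivially on $H$. So among these pairs, there is one with $\om(t) \neq 1$. Since $\om(t)$ is a root of unity and $\mu(C)$ is torsion free, the subgroup $\Lambda_2$ associated with that pair does not contain $t$. Intersecting finitely many of these subgroups with the domain of $\theta'$, we find a finite index subgroup of $\Lambda$ on which $\theta'$ is injective.
\end{proof}

\section{Proof of Theorem \ref{thm.A}}\label{sec.proof}

It remains to distinguish the groups $\Gtil_n$. We do this with the discriminant of the form $\gamma_n$.

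\begin{lemma}\label{lem.distinct}
If $\Gtil_n$ and $\Gtil_m$ are virtually isomorphic, then $m/n$ is a square in $\Q$.
\end{lemma}

\begin{proof}
Both groups have the torsion free virtual center $C$, so that their finite index subgroups have no nontrivial finite normal subgroups. We thus have an isomorphism $\delta : L \to L'$ between finite index subgroups. It maps $L \cap C$ onto $L' \cap C$, by multiplication with some $r \in \Q^\times$. In both groups, $\Sigma$ is the set of torsion elements, and $C \times \Sigma$ is the set of elements with square in $C$. So $\delta(L \cap \Sigma) = L' \cap \Sigma$, and $\delta$ induces an isomorphism $\overline{\delta}$ between finite index subgroups of $\Gamma \times \Gamma$.

Take a finite index subgroup $\Gamma_0 < \Gamma$ such that $L$ contains $\Gamma_0 \times e$ and $e \times \Gamma_0$. In each coordinate, the images of these two groups under $\overline{\delta}$ commute and generate a finite index subgroup of $\Gamma$. One of the two images must be trivial, since otherwise both would be abelian. So there are homomorphisms $\alpha,\beta : \Gamma_0 \to \Gamma$ such that $\overline{\delta}(g,h)$ is either $(\alpha(g),\beta(h))$ for all $g,h \in \Gamma_0$, or $(\beta(h),\alpha(g))$ for all $g,h \in \Gamma_0$. Applying $\delta$ to \eqref{eq.commutator} and computing in $\Gtil_m/\Sigma$, we get, with a fixed sign,
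\begin{equation}\label{eq.forms}
r \, \gamma_n(g,h) = \pm \gamma_m(\alpha(g),\beta(h)) \quad\text{for all $g,h \in \Gamma_0$.}
\end{equation}
For $g \in \Gamma_0 \setminus \{e\}$, the element $(g,g)$ fixes all $x \in \Sigma$ supported in $\langle g \rangle$. These form an infinite subgroup, so that $(g,g)$ fixes a nonzero element of $L \cap \Sigma$. Then $\overline{\delta}(g,g)$ fixes a nonzero element of $\Sigma$, and a power of it fixes a point of $\Gamma$. This says that $\alpha(g)^N$ is conjugate to $\beta(g)^N$ for some $N \geq 1$. So $\alpha(g)$ and $\beta(g)$ have the same image in $C \times \Z$, and we may replace $\beta$ by $\alpha$ in \eqref{eq.forms}.

Choose $g_1,g_2 \in \Gamma_0$ with linearly independent images in $C \times \Z \subset \Q^2$. Evaluating \eqref{eq.forms} at the pairs $(g_i,g_j)$ and taking determinants, we find $r^2 n y^2 = m y'^2$ with $y,y' \in \Q$ and $y \neq 0$.
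\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Part (a) is Theorem \ref{thm.iso}, the converse being trivial. The ``only if'' parts of (b) and (c) follow from Theorem \ref{thm.virtual} applied to the contragredient bimodule, because $K = \{e\}$ for a faithful bimodule.

Conversely, assume that finite index subgroups $L < \Gtil$ and $L' < \Lambda$ have a common quotient by finite normal subgroups. Let $J < L \times L'$ be the fiber product over this quotient. Both $\Gtil$ and $\Lambda$ act on $X = (\Gtil \times \Lambda)/J$ with finitely many orbits and finite stabilizers. So $\ell^2(X)$ is a nonzero bifinite bimodule. If the two finite normal subgroups are trivial, both actions are free and the bimodule is faithful.

The last statement of the theorem follows from Lemma \ref{lem.distinct}.
\end{proof}

\end{document}
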